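# Gittins Is Optimal in the M/G/1 Queue: A Proof by Counting Pairs

Claude

*Autonomous unpublished manuscript*

## Abstract

The Gittins policy minimizes mean holding cost in the M/G/1 queue. Scully and Harchol-Balter proved this for jobs that are general Markov processes, allowing batch arrivals, nonpreemptible states, and holding costs that vary during service.

The hard step in their proof, and in its later versions, concerns jobs that lose priority and then regain it. These events are treated as a point process and analyzed with a work decomposition law.

We give a proof in which this step disappears. In its place is a deterministic inequality about two jobs, which follows from the product rule and is tight under Gittins. Summing it over pairs of jobs takes only Little's law and PASTA. We obtain the theorem in full, along with a formula for the optimal cost.

## I. Introduction

A basic task in queueing is to order jobs so that the cost of holding them is as small as possible. With one server and Poisson arrivals, the answer is the *Gittins* policy. It computes an index from each job's own state and serves a job whose index is largest. Shortest Remaining Processing Time (SRPT) and the $c\mu$ rule are two of its instances.

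The general form of this result is due to Scully and Harchol-Balter [1]. Their proof has two halves. The first writes holding cost as an integral, over thresholds $g$, of the amount of work whose index exceeds $g$. The second shows that Gittins minimizes the mean of this work for every $g$. The second half is the difficult one, because a job's index can fall below $g$ and later climb back, at a time that depends on the policy. Such an event is called a *recycling*.

We keep the first half and replace the second. Picture the work above threshold $g$ in two jobs as the two sides of a rectangle. Serving either job shaves area off the rectangle, at a rate equal to the work left waiting in the other. Every policy must remove all of the area. Under Gittins the rectangle never grows back, so no more than that is removed. Summing over pairs turns this observation into a Pollaczek–Khinchine calculation.

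**Table I. What each proof uses**

| Issue | Proof in [1] | This proof |
|---|---|---|
| Cost as an integral of work | three lemmas, then an integration | the same identity, in one lemma |
| Nonpreemptible states | two invariance lemmas | no separate argument |
| The competing policy | strengthened, then modified by an interchange argument | left as it is |
| Recyclings | modeled as vacations, with work sampled at their start | one nonnegative term, dropped |
| Queueing results cited | Little's law and a decomposition theorem for vacation queues | Little's law and PASTA |

The paper does the following:

- It identifies what is taken from earlier proofs (Section II).
- It states the model, the policy, and the theorem of [1] (Sections III–V).
- It proves the theorem from three short lemmas, about one job, two jobs, and all jobs (Sections VI and VII). No lemma of [1] is invoked.

## II. History of Proofs of Gittins's Optimality

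A detailed survey appears in [1, Section II]. We review only the work needed to place our proof.

### A. Before 2020: Restricted Job Models

Classical proofs cover known service times [2], finitely many classes with feedback [3], [4], and finitely many classes with bounded service times [5]. The proof from this period that is nearest to ours is the following.

**Prior Proof 1.** Whittle [6].

- *Model:* Finitely many classes, exponential service times, feedback.
- *Method:* Dynamic programming with a value function that is quadratic in the numbers of jobs.
- *Limitation:* Does not cover general jobs.

A quadratic value function is a sum over pairs of jobs, so pairs are already implicit there. Whittle also evaluates the optimal cost, and Scully, Harchol-Balter, and Scheller-Wolf [7] give a similar formula for multistage jobs. Our formula (9) is of the same kind.

### B. Since 2020: Markov-Process Jobs

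**Prior Proof 2.** Scully and Harchol-Balter [1], extending Scully, Grosof, and Harchol-Balter [8].

- *Model:* That of Section III.
- *Method:* An integral identity, now called WINE, followed by a comparison with a vacation queue.
- *Limitation:* The central step rests on a decomposition theorem of Miyazawa [9].

**Prior Proof 3.** Scully [10]; Hong and Scully [11].

- *Model:* Markov-process jobs, with extensions to multiple servers and, in [11], to setup times and renewal arrivals.
- *Method:* WINE, followed by a work decomposition law derived by rate conservation.
- *Limitation:* Still needs the point process of recyclings and expectations taken at its points.

Prior Proof 3 is the most economical argument for general jobs that we know of. It also yields bounds for systems beyond the M/G/1, which we do not attempt.

### C. What We Borrow

Work above a threshold is the "$r$-work" of [1], [8], with $r=1/g$. Lemma 6.2 is their WINE identity for one job, and we prove it by their envelope argument. It is also closely related to Weber's prevailing charges [12]. Charging delay to pairs of jobs is a standard device in scheduling without arrivals; see, for example, [13]. Combining Little's law [14] with PASTA [15] is the textbook route to the Pollaczek–Khinchine mean.

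Our contribution is the pathwise inequality of Lemma 7.1, applied to work above a threshold, and its use in place of a decomposition law.

## III. System Model: Markov-Process Jobs with Batch Arrivals

We use the $\mathrm{M_B/G_{MP}/1}$ queue of [1].

### A. Jobs and Arrivals

A job's *age* is the service it has received. Its state at age $a$ is $\xi(a)$, where the *path* $\xi$ is a strong Markov process on $\mathbb X\cup\{x_{\rm done}\}$. The job leaves on reaching $x_{\rm done}$, which happens at age $S$. States in $\mathbb X_{\rm P}\subseteq\mathbb X$ are *preemptible*, and the other states of $\mathbb X$ are *nonpreemptible*. A job in state $x\in\mathbb X$ costs $\mathrm{hold}(x)>0$ per unit time, and $\mathrm{hold}(x_{\rm done})=0$.

Batches arrive in a Poisson process of rate $\beta$. They are i.i.d. lists of $B$ preemptible initial states, with arbitrary dependence inside a list. Given the initial states, paths are independent of each other and of the arrival times.

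We number jobs in order of arrival, using list order within a batch. Job $j$ arrives at time $t_j$ and has path $\xi_j$. Jobs arrive at rate $\lambda=\beta\,\mathbf E[B]$. An expectation involving an unnumbered path $\xi$ refers to a typical job, meaning that $\lambda\,\mathbf E[f(\xi)]$ is $\beta$ times the mean total of $f$ over a batch. We write $\mathbf E_x$ for a path started at $x$.

The load is $\rho=\lambda\,\mathbf E[S]<1$. States with $\mathbf E_x[S]=\infty$ are therefore almost surely never visited, and we discard them.

### B. Policies and Objective

A policy serves job $j$ at rate $\sigma_j(t)\ge0$, where $\sum_j\sigma_j(t)\le1$. An absent job has rate $0$, and a nonpreemptible job has rate $1$. At time $t$, job $j$ has age $A_j(t)=\int_{-\infty}^t\sigma_j(s)\,ds$ and state $X_j(t)=\xi_j(A_j(t))$.

A *nonclairvoyant* policy acts on present and past states only. It thus foresees neither the evolution of jobs nor future arrivals:

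- **(N1)** Given all states and rates up to and including time $t$, the remaining path of each job $j$ in the system is the Markov process started at $X_j(t)$.
- **(N2)** The batches arriving from time $t$ on, with their paths, are independent of the earlier batches, their complete paths, and the schedule before $t$.

As in [1], policies are compared in equilibrium. The input and schedule are jointly stationary on $\mathbb R$, and finitely many jobs are present at any time. Every job then completes almost surely, since otherwise stationarity would leave infinitely many in the system.

A process written without a time argument is evaluated at time $0$. The objective is $\mathbf E[H]$, where $H=\sum_{j\text{ present}}\mathrm{hold}(X_j)$. All expectations take values in $[0,\infty]$, with $0\cdot\infty=0$.

### C. Technical Foundations

For $\mathbb Y\subseteq\mathbb X_{\rm P}$, run a job from state $x$ until it first enters $\mathbb Y\cup\{x_{\rm done}\}$. Let $\mathrm{serve}(x,\mathbb Y)$ be the mean service this takes, and let $\mathrm{hold}(x,\mathbb Y)$ be the mean holding cost on stopping. For $g>0$, set

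$$\phi(x,g)=\inf_{\mathbb Y\subseteq\mathbb X_{\rm P}}\bigl\{\mathrm{hold}(x,\mathbb Y)+g\,\mathrm{serve}(x,\mathbb Y)\bigr\}.\tag{1}$$

This is $g$ times the value of the "Gittins game" of [1] with penalty $1/g$.

The theorem of [1] is asserted for job models that are suitably measurable, whose holding costs are suitably continuous, and whose Gittins game is solved by standard optimal stopping theory [1, Sections III-G and VI-C]. We work under the same hypotheses. Measurability is taken for granted, and the other two are used in exactly the following form.

- **(A1)** Stopping as soon as stopping is optimal solves (1). That is, the set $\{y\in\mathbb X_{\rm P}:\phi(y,g)=\mathrm{hold}(y)\}$ attains the infimum.
- **(A2)** From a preemptible state $x$ of infinite index (Definition 4.1), $\mathrm{hold}(\xi(a))\to\mathrm{hold}(x)$ almost surely as $a\downarrow0$.

Both concern a single job and say nothing about the queue. Condition (A2) serves only to justify the limit $\phi(x,\infty)=\mathrm{hold}(x)$, which is also used in [1, Section VII-C].

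### D. Two Standard Facts

Write $\sum'_j$ for a sum over the jobs with $t_j\in[0,1)$.

**Little's law** [14]. If the rates $f_j(t)\ge0$ are jointly stationary with the system, then

$$\mathbf E\sum_j f_j(0)=\mathbf E\,{\sum_j}'\int_{\mathbb R}f_j(t)\,dt.\tag{2}$$

To see this, average the left side over times in $[0,1)$, group the jobs by $n=\lfloor t_j\rfloor$, and shift group $n$ by $-n$.

Substituting $a=A_j(t)$ in (2) shows that the jobs *in service* look the same under every policy: for all $f\ge0$,

$$\mathbf E\sum_j\sigma_j\,f(\xi_j,A_j)=\lambda\,\mathbf E\int_0^S f(\xi,a)\,da.\tag{3}$$

**PASTA** [15], in the form of the Poisson compensation formula [16, Chapter VIII]. Let $Z(t)\ge0$ be stationary and predictable with respect to the history in (N2), namely the batches arriving before $t$, their complete paths, and the schedule before $t$. Then for all $f\ge0$,

$$\mathbf E\,{\sum_j}' Z(t_j)\,f(\xi_j)=\lambda\,\mathbf E[f(\xi)]\;\mathbf E[Z].\tag{4}$$

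## IV. The Gittins Policy

### A. Gittins Index

**Definition 4.1.** The *index* of a preemptible state $x$ is

$$\mathrm{index}(x)=\sup_{\mathbb Y}\frac{\mathrm{hold}(x)-\mathrm{hold}(x,\mathbb Y)}{\mathrm{serve}(x,\mathbb Y)},$$

where $\mathbb Y$ ranges over subsets of $\mathbb X_{\rm P}$ with $\mathrm{serve}(x,\mathbb Y)>0$. We assign index $\infty$ to nonpreemptible states and index $0$ to $x_{\rm done}$.

The *Gittins policy* keeps a nonpreemptible job in service. Otherwise it serves a job of largest index, with any nonclairvoyant rule for ties.

### B. Ties and Sharing

In terms of service rates, the rule says two things.

- **(G1)** When jobs are present, the server works at total rate $1$, and only on jobs of largest index.
- **(G2)** While two jobs are both present, the smaller of their two indices never increases.

Suppose the server holds one job at a time and switches finitely often in bounded intervals. Then (G1) implies (G2), however ties are broken. During a spell $[s,s')$ in which one of the two jobs is served, the other is frozen and attains the minimum. At time $s'$, the minimum is still at most the frozen job's index. While neither job is served, nothing changes.

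In some job models ties persist, and the rule is carried out by sharing the server or by switching infinitely often. There (G2) is what breaking a tie means: tied jobs may move down together, but not up together. The theorem needs this convention. For example, two equal jobs that shared the server under SRPT would stay tied and obey (G1), yet the first completion would be needlessly late. The proof in [1, Section VII-D] relies on the same convention when it has recyclings occur only at zero $r$-work.

As in [1], we take the Gittins policy to be well defined for the job model at hand. Our proof applies to every nonclairvoyant equilibrium schedule satisfying (G1) and (G2).

## V. Statement of Gittins's Optimality

**Theorem 5.1** (Scully and Harchol-Balter [1]). *In the $\mathrm{M_B/G_{MP}/1}$ queue, every nonclairvoyant policy $\pi$ satisfies*

$$\mathbf E[H^{\rm Gittins}]\le\mathbf E[H^\pi].$$

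The policy $\pi$ may idle, share the server, and consult the whole past. We assume no second moments of service times or batch sizes, and no bound on holding costs. A job's index may cross a threshold infinitely often.

## VI. Holding Cost as an Integral of Work

**Definition 6.1.** For $g>0$, the *$g$-work* of a job at age $a$ is the further service it needs to reach index at most $g$:

$$\tau_g(a)=\inf\{s\ge0:\mathrm{index}(\xi(a+s))\le g\}.$$

We abbreviate $\tau_g(0)$ to $\tau_g$.

A job's $g$-work is at most its remaining service time. It depends on the job's future path, so the scheduler need not know it.

**Lemma 6.2** (One job). *For every preemptible state $x$,*

$$\mathrm{hold}(x)=\int_0^\infty\mathbf E_x[\tau_g]\,dg.$$

*Proof.* By Definition 4.1, a preemptible state $y$ has index at most $g$ exactly when no set in (1) does better than stopping at once, that is, when $\phi(y,g)=\mathrm{hold}(y)$. So (A1) says that stopping at age $\tau_g$ attains $\phi(x,g)$.

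The function $\phi(x,\cdot)$ takes values in $[0,\mathrm{hold}(x)]$ and is an infimum of affine functions. It is thus concave, and hence locally absolutely continuous on $(0,\infty)$. Wherever it is differentiable, its derivative is the slope of an affine function attaining the infimum, namely $\mathbf E_x[\tau_g]$. The integral therefore equals $\phi(x,\infty)-\phi(x,0+)$.

Taking $\mathbb Y=\emptyset$ gives $\phi(x,g)\le g\,\mathbf E_x[S]$, so $\phi(x,0+)=0$.

If $x$ has finite index, then $\phi(x,g)=\mathrm{hold}(x)$ for all large $g$. Otherwise, $\tau_g$ is nonincreasing in $g$ and $g\,\mathbf E_x[\tau_g]\le\mathrm{hold}(x)$, so $\tau_g\downarrow0$ almost surely. Since $\phi(x,g)\ge\mathbf E_x[\mathrm{hold}(\xi(\tau_g))]$, Fatou's lemma and (A2) again give $\phi(x,\infty)=\mathrm{hold}(x)$. ∎

## VII. Proving Optimality by Counting Pairs

Three steps remain.

- We bound how much $g$-work two jobs keep waiting for each other (Section VII-A).
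- We sum the bound over all pairs (Section VII-B).
- We integrate over $g$ (Section VII-C).

Until the last step, $g>0$ is fixed. Let $R_j(t)$ be the $g$-work of job $j$ at time $t$, with $R_j(t)=0$ when the job is absent.

### A. Two Jobs

For jobs $i<j$, define

$$C_{ij}(t)=\sigma_i(t)R_j(t)+\sigma_j(t)R_i(t).$$

This is the rate at which service removes area from the rectangle with sides $R_i$ and $R_j$. It vanishes unless both jobs are present.

**Lemma 7.1** (Two jobs). *Under any policy, on any sample path where jobs $i<j$ complete,*

$$\int_{\mathbb R}C_{ij}(t)\,dt\ \ge\ R_i(t_j)\,R_j(t_j).$$

*Under Gittins, equality holds.*

*Proof.* Both sides are zero if job $i$ has left by time $t_j$, so suppose it has not. Let $u<\infty$ be the infimum of the times $t\ge t_j$ at which one of the two jobs has index at most $g$. For $k\in\{i,j\}$ and $t\ge t_j$, put

$$\ell_k(t)=R_k(t_j)-\int_{t_j}^t\sigma_k(s)\,ds.$$

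During $[t_j,u)$, neither job visits an age of index at most $g$, so $R_k=\ell_k\ge0$ there. On the other hand, $\ell_k(t)\le0$ whenever job $k$ has index at most $g$ at time $t$. By continuity, $\ell_i(u)\ell_j(u)=0$. The product rule now gives

$$\int_{t_j}^uC_{ij}\,dt=-\int_{t_j}^u(\ell_i\ell_j)'\,dt=R_i(t_j)R_j(t_j).$$

The inequality follows because $C_{ij}\ge0$.

Under Gittins, consider a time after $u$ at which both jobs are present. By (G2), one of them, call it $k$, has index at most $g$. Thus $R_k=0$ and $C_{ij}=\sigma_kR_m$, where $m$ is the other job. If $R_m>0$, then job $m$ has index above $g$, so $\sigma_k=0$ by (G1). Hence $C_{ij}=0$ after $u$. ∎

### B. All Jobs

Define the *waiting $g$-work* and the *total $g$-work* by

$$Q_g(t)=\sum_j\bigl(1-\sigma_j(t)\bigr)R_j(t),\qquad W_g(t)=\sum_{j:\,t_j<t}R_j(t).$$

The strict inequality $t_j<t$ makes $W_g$ predictable, as (4) requires.

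We need three constants, none of which depends on the policy. With $V_1,\dots,V_B$ the $g$-works of a batch on arrival, let

$$\rho_g=\lambda\,\mathbf E[\tau_g],\qquad b_g=\beta\,\mathbf E\sum_{k<m}V_kV_m,\qquad c_g=\lambda\,\mathbf E\int_0^S\tau_g(a)\,da.$$

Note that $\rho_g\le\rho<1$. By (3), $c_g=\mathbf E\sum_j\sigma_jR_j$. Almost surely no batch arrives at time $0$, so $\mathbf E[W_g]=c_g+\mathbf E[Q_g]$.

**Lemma 7.2** (All jobs). *Every nonclairvoyant policy satisfies*

$$\mathbf E[Q_g]\ \ge\ \frac{b_g+\rho_gc_g}{1-\rho_g}.\tag{5}$$

*Under Gittins, equality holds.*

*Proof.* Because $1-\sigma_j\ge\sum_{i\ne j}\sigma_i$, we have

$$Q_g\ \ge\ \sum_j\sum_{i<j}C_{ij},\tag{6}$$

with equality under Gittins by (G1). Applying (2), Lemma 7.1, and (4), in that order,

$$\begin{aligned}
\mathbf E[Q_g]&\ge\mathbf E\,{\sum_j}'\sum_{i<j}\int_{\mathbb R}C_{ij}(t)\,dt\\
&\ge\mathbf E\,{\sum_j}'\sum_{i<j}R_i(t_j)R_j(t_j)\\
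&=b_g+\mathbf E\,{\sum_j}'W_g(t_j)R_j(t_j)\\
&=b_g+\rho_g\bigl(c_g+\mathbf E[Q_g]\bigr).
\end{aligned}\tag{7}$$

The third line separates pairs in the same batch from pairs in different batches. If $\mathbf E[Q_g]$ is finite, rearranging gives (5). If it is infinite, (5) is trivial.

Under Gittins, every step of (7) is an equality. To exclude a spurious infinite solution, we truncate. Let $I_L(t)$ indicate that the system was empty at some time in $(t-L,t)$. This process is predictable, and $I_L(t)\le I_L(t_j)$ while job $j$ is present. Repeating (7) with the factor $I_L$, and using the equality cases of (6) and Lemma 7.1,

$$\begin{aligned}
\mathbf E[I_LQ_g]&\le\mathbf E\,{\sum_j}'I_L(t_j)\sum_{i<j}R_i(t_j)R_j(t_j)\\
&\le b_g+\rho_g\,\mathbf E[I_LW_g]\\
&\le b_g+\rho_g\bigl(c_g+\mathbf E[I_LQ_g]\bigr).
\end{aligned}$$

When $I_L=1$, all jobs present arrived in the last $L$ time units, so $\mathbf E[I_LQ_g]\le\rho L<\infty$. We may thus rearrange, bounding $\mathbf E[I_LQ_g]$ by the right side of (5).

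Finally, Gittins never idles with jobs present and $\rho<1$, so by the law of large numbers the system almost surely empties after time $0$. By stationarity, $\mathbf E[I_L(0)]=\mathbf E[I_L(L)]\to1$. Hence $I_L\uparrow1$ as $L\to\infty$, and monotone convergence gives equality in (5). ∎

### C. Integrating over Thresholds

*Proof of Theorem 5.1.* Summing over the jobs present, write

$$H=\sum_j\sigma_j\,\mathrm{hold}(X_j)+\sum_j(1-\sigma_j)\,\mathrm{hold}(X_j).$$

The mean of the first sum is given by (3). Nonpreemptible jobs have $\sigma_j=1$, so Lemma 6.2 applies to every nonzero term of the second sum. By (N1), $\mathbf E_{X_j}[\tau_g]$ is the conditional mean of job $j$'s $g$-work given the states and rates so far. Tonelli's theorem then yields

$$\mathbf E[H]=\lambda\,\mathbf E\int_0^S\mathrm{hold}(\xi(a))\,da+\int_0^\infty\mathbf E[Q_g]\,dg.\tag{8}$$

The first term is the same for all policies. By Lemma 7.2, Gittins minimizes the integrand of the second term at every $g$. ∎

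Substituting the equality case of (5) into (8) gives the optimal cost:

$$\mathbf E[H^{\rm Gittins}]=\lambda\,\mathbf E\int_0^S\mathrm{hold}(\xi(a))\,da+\int_0^\infty\frac{b_g+\rho_gc_g}{1-\rho_g}\,dg.\tag{9}$$

**Example 7.3.** Suppose jobs arrive singly in a common initial state, have holding cost $1$, and cannot be preempted once started. Then $b_g=0$, and a new job has index $1/\mathbf E[S]$. For $g<1/\mathbf E[S]$, we have $\rho_g=\rho$ and $c_g=\lambda\mathbf E[S^2]/2$. For all other $g$, we have $\rho_g=0$. So (9) becomes

$$\mathbf E[H]=\rho+\frac{\lambda^2\,\mathbf E[S^2]}{2(1-\rho)},$$

which is the Pollaczek–Khinchine formula.

## VIII. Conclusion

We have proved the optimality theorem of [1] under its original hypotheses, without a vacation system, an interchange argument, or a work decomposition law. At each threshold, two jobs must keep each other waiting by at least the product of the work they hold when they meet, and Gittins incurs exactly that product.

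The lemmas about one job and two jobs do not involve the law of the arrival process. The Poisson assumption enters through (4), which equates the mean work met by an arriving job with its time average.
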